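\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BSG}{\mathrm{G}}
\newcommand{\BSS}{\mathrm{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\elt}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\one}{\mathtt{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Automatic structures and Malcev presentations for subsemigroups of Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cain proved that, for $m>n$, every finitely generated subsemigroup of the Baumslag--Solitar semigroup $\gen{x,y \mid yx^m=x^ny}$ is automatic. We determine exactly how far this extends into the group with the same presentation: a semigroup lying between the two has the same property if and only if each of its elements has positive $y$-exponent sum or is conjugate to a power of $x$. For $m\neq n$ we also classify the right-automatic and the left-automatic subsemigroups of the Baumslag--Solitar semigroups and of the soluble Baumslag--Solitar groups. An appendix proves that, for positive $m$ and $n$, the group is Malcev coherent if and only if it is residually finite, and answers the four open problems in Cain's paper.
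\end{abstract}

\section{Introduction}

For positive integers $m$ and $n$, the Baumslag--Solitar group and semigroup are
\[
\BSG(m,n)=\mathrm{Gp}\gen{x,y \mid yx^m=x^ny},\qquad
\BSS(m,n)=\mathrm{Sg}\gen{x,y \mid yx^m=x^ny}.
\]
By a theorem of Adyan \cite{Ady}, the second is a subsemigroup of the first. The \emph{height} $h(g)$ of an element $g$ is its exponent sum in $y$. An element is \emph{elliptic} if it is conjugate to a power of $x$, and \emph{hyperbolic} otherwise. Replacing $y$ by $y^{-1}$ gives an isomorphism $\BSG(m,n)\cong\BSG(n,m)$ that negates heights, so for the groups it is enough to consider $m\geq n$. Call a semigroup \emph{locally automatic} if all its finitely generated subsemigroups are (right-)automatic.

The group $\BSG(m,n)$ is automatic only when $m=n$ \cite[Section~7.4]{ECH}. In contrast, Hoffmann \cite{Hof} showed that $\BSS(m,n)$ is automatic for $m>n$, and Cain \cite[Theorem~4.2]{Cai13} strengthened this by showing that it is locally automatic. Cain also found that $\BSS(m,m)$ is not locally automatic for $m\geq2$. A theorem of Mercat \cite{Mer} on semigroups of affine maps applies to those subsemigroups of the soluble group $\BSG(m,1)$ whose generators all have the same non-zero height.

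This paper replaces Cain's sufficient condition by necessary and sufficient ones, valid for subsemigroups of the group. Let $m>n$.
\begin{itemize}
\item A finitely generated subsemigroup of $\BSG(m,n)$ with no hyperbolic element of height $0$ fails to be automatic precisely when it contains both a non-trivial elliptic element and an element of negative height (Theorem~\ref{thm:class}). The hypothesis always holds in $\BSS(m,n)$, in $\BSS(n,m)$ and in $\BSG(m,1)$, so for these the classification is complete.
\item A semigroup $P$ with $\BSS(m,n)\subseteq P\subseteq\BSG(m,n)$ is locally automatic if and only if every hyperbolic element of $P$ has positive height (Theorem~\ref{thm:local}). For instance, one may adjoin to $\BSS(m,n)$ the element $x^{-1}$ together with all group elements of positive height.
\end{itemize}
When $m=n$, Theorem~\ref{thm:equal} characterizes local automaticity among all subsemigroups that do not generate a virtually abelian group. We do not obtain a criterion for the automaticity of an individual semigroup when $m=n$, or in general when hyperbolic elements of height $0$ are present.

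Our automatic structures use two ideas from \cite{Cai13}: powers of $x$ are collected on the left, and words are padded in proportion to height. Once $y^{-1}$ may occur in a generator, paths no longer stay in one planar branch of the Cayley graph, and we work instead with the actions on the Bass--Serre tree and on the affine line. One of our obstructions adapts the classical exponential area estimate for $\BSG(m,n)$ in \cite[Section~7.4]{ECH} to positive words.

Cain deduced that $\BSS(m,n)$ is Malcev coherent for $m\neq n$. He asked whether the same is true of $\BSS(m,m)$, of the groups $\BSG(m,n)$, of all one-relator groups, and of all cancellative one-relation semigroups \cite[Open Problems~7.5--7.8]{Cai13}. The appendix (Section~\ref{sec:malcev}) shows that $\BSG(m,n)$ is Malcev coherent if and only if $m=n$ or $\min\{m,n\}=1$. The answer to the first question is yes, and to the other three is no.

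\section{Preliminaries}

\subsection{Words}

If the letters of an alphabet $A$ represent elements of a group, then $\elt{w}$ is the element represented by a word $w$; we omit the bar when no confusion can result. The length of $w$ is $|w|$, and the empty word is $\varepsilon$. We write $w(t)$ for the prefix of length $t$, with $w(t)=w$ for $t\geq|w|$. The notation $\gen{X}$ always means the sub\emph{group} generated by $X$.

\subsection{Automatic semigroups}

A set of pairs of words is \emph{synchronously regular} if it is recognized by a finite automaton that reads both words at the same speed, the shorter being padded on the right.

\begin{definition}
Let a finite alphabet $A$ represent generators of a semigroup $S$, and let $L\subseteq A^+$ be a regular language mapping onto $S$. Then $(A,L)$ is a \emph{(right-)automatic structure} if
\[
L_a=\{(u,v)\in L\times L:\elt{ua}=\elt{v}\}
\]
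is synchronously regular for each $a\in A\cup\{\varepsilon\}$. It has \emph{uniqueness} if $L$ maps bijectively to $S$. Using $\elt{au}$ in place of $\elt{ua}$ defines a \emph{left-automatic structure}.
\end{definition}

We use the following known facts. A semigroup is automatic if and only if the monoid obtained by adjoining an identity is automatic \cite{CRRT}. An automatic monoid has an automatic structure over every finite semigroup generating set \cite[Theorem~1.1]{DRR}, and this structure may be taken to have uniqueness \cite{CRRT}. A cancellative semigroup is left-automatic if and only if its opposite is right-automatic \cite{HT}. Thus a subsemigroup $S$ of a group may be replaced by $S\cup\{1\}$, and $S$ is left-automatic if and only if $S^{-1}$ is right-automatic.

The next lemma is a form of the fellow traveller property; compare \cite[Theorem~3.14]{CRR}.

\begin{lemma}\label{lem:ft}
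Let $M$ be a submonoid of a group $G$, let the finite alphabet $A$ represent semigroup generators of $M$, and let $L\subseteq A^+$ be a regular language mapping onto $M$. Let
\[
D=\bigl\{\elt{u(t)}^{\,-1}\elt{v(t)} : t\geq0,\ (u,v)\in L_a,\ a\in A\cup\{\varepsilon\}\bigr\}\subseteq G.
\]
Then $(A,L)$ is an automatic structure if and only if $D$ is finite. If it is an automatic structure with uniqueness, then $\bigl||u|-|v|\bigr|$ is bounded for $(u,v)\in L_a$.
\end{lemma}

\begin{proof}
If $D$ is finite, an automaton can store $\elt{u(t)}^{\,-1}\elt{v(t)}$, reject if it leaves $D$, and check that $u,v\in L$ and that the final value is $\elt a$. Conversely, suppose an automaton with $K$ states recognizes $L_a$. For $(u,v)\in L_a$ there are words $w,w'$ of length at most $K$ with $(u(t)w,v(t)w')\in L_a$. Hence $\elt{u(t)}^{\,-1}\elt{v(t)}=\elt{wa}\,\elt{w'}^{\,-1}$ takes finitely many values. If $|u|$ and $|v|$ differ by more than $K$, we can delete a loop of the automaton from the overhanging part of the longer word. By cancellativity the shortened word represents the same element, so uniqueness fails.
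\end{proof}

\section{The tree and the affine action}\label{sec:tree}

Let $G=\BSG(m,n)$ and $\lambda=n/m$. The Bass--Serre tree $T$ of $G$ has the cosets $g\gen{x}$ as vertices, with $g\gen{x}$ adjacent to $gy\gen{x}$. It is locally finite. Write $o$ for the vertex $\gen{x}$ and $[v,v']$ for the geodesic between two vertices. Setting $h(go)=h(g)$ assigns heights to the vertices, and the heights of adjacent vertices differ by $1$. A word in $x^{\pm1},y^{\pm1}$ traces a path in $T$ starting at $o$. Call the word \emph{reduced} if it has no subword $yx^{jm}y^{-1}$ or $y^{-1}x^{jn}y$ with $j\in\Z$, adjacent powers of $x$ having been combined. A reduced word traces a geodesic.

We recall some facts from \cite[Section~I.6]{Ser}. The elliptic elements are those that fix a vertex. A finitely generated semigroup of elliptic elements has a common fixed vertex, because its generators and their pairwise products are elliptic. A hyperbolic element $g$ translates a unique line, its \emph{axis}, whose ends are $g^{\pm\infty}=\lim_{k\to\pm\infty}g^ko$. If $h(g)=0$, heights are bounded along the axis. If $h(g)>0$, they tend to $\pm\infty$ towards $g^{\pm\infty}$.

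The group also acts on $\mathbb{Q}$, by $x\colon r\mapsto r+1$ and $y\colon r\mapsto\lambda r$. Thus $g$ acts as $r\mapsto\lambda^{h(g)}r+\tau(g)$, where
\begin{equation}\label{eq:tau}
\tau(gg')=\tau(g)+\lambda^{h(g)}\tau(g').
\end{equation}
A non-trivial elliptic element $z$ acts as a non-trivial translation. Therefore
\begin{equation}\label{eq:comm}
gz^k=z^{k'}g\quad\Longrightarrow\quad k'=\lambda^{h(g)}k.
\end{equation}
Any two conjugates of $\gen{x}$ are commensurable, so for each $g$ and $z$ the equation on the left does hold for some $k,k'>0$.

Finally, if $m>n$ and $d\neq0$, then \emph{the vertices fixed by $x^d$ have heights bounded below}. Indeed, if $x^d$ fixes $go$, then $g^{-1}x^dg\in\gen{x}$, so $\lambda^{-h(g)}d$ is a non-zero integer by \eqref{eq:comm}.

\section{Automatic subsemigroups when $m>n$}\label{sec:aut}

Throughout Sections~\ref{sec:aut}--\ref{sec:local} assume that $m>n$, so that $\lambda<1$. The first lemma says that the two sides of a relation between elements of positive height stay close together.

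\begin{lemma}\label{lem:thin}
Let $B,E\subseteq G$ be finite, with all elements of $B$ of positive height, and let $H\geq0$. There is a finite set $D\subseteq G$ with the following property. Suppose that
\[
x^kb_1\cdots b_r\,e=x^{k'}b'_1\cdots b'_{r'},
\]
where $k,k'\in\Z$, $b_i,b'_j\in B$ and $e\in E$. Put $g_i=x^kb_1\cdots b_i$ and $g'_j=x^{k'}b'_1\cdots b'_j$ for $0\leq i\leq r$ and $0\leq j\leq r'$. Then $g_i^{-1}g'_j\in D$ whenever $|h(g_i)-h(g'_j)|\leq H$.
\end{lemma}

\begin{proof}
Fix such $i$ and $j$, and let $f=g_i^{-1}g'_j$. We bound first $\dist(o,fo)$ and then $\tau(f)$.

Choose $R\geq1$ with $\dist(o,go)\leq R$ for all $g\in B\cup E$. Put $v_l=g_lo$ and $v'_l=g'_lo$, so that $v_0=v'_0=o$ and $\dist(v_r,v'_{r'})\leq R$. Heights increase strictly along each sequence, so
\[
|l-l'|\leq|h(v_l)-h(v_{l'})|\leq\dist(v_l,v_{l'})\leq R|l-l'|,
\]
and likewise for the $v'_l$. Let $c$ be the centre of the tripod spanned by $o$, $v_i$ and $v_r$. As $c$ lies on both $[o,v_i]$ and $[v_i,v_r]$, it is within $R$ of vertices $v_l$ and $v_{l'}$ with $l\leq i\leq l'$. Then $l'-l\leq2R$, and so $\dist(v_i,c)\leq2R^2+R$. As $c$ lies on $[o,v_r]$, it is also within $R$ of some $v'_p$. Writing $R_1=2R^2+2R$, we have $\dist(v_i,v'_p)\leq R_1$, whence $|p-j|\leq R_1+H$ and
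\[
\dist(o,fo)=\dist(v_i,v'_j)\leq R_1+R(R_1+H).
\]
So $f$ lies in one of finitely many cosets $g\gen{x}$.

By \eqref{eq:tau}, every product $w$ of elements of $B$ satisfies
\[
|\tau(w)|\leq(1-\lambda)^{-1}\max_{b\in B}|\tau(b)|.
\]
Now $fw'=we$, where $w=b_{i+1}\cdots b_r$ and $w'=b'_{j+1}\cdots b'_{r'}$. Hence
\[
\tau(f)=\tau(w)+\lambda^{h(w)}\tau(e)-\lambda^{h(f)}\tau(w'),
\]
which is bounded because $h(w)\geq0$ and $|h(f)|\leq H$. Since $\tau(gx^l)=\tau(g)+\lambda^{h(g)}l$, only finitely many elements of each coset satisfy this bound.
\end{proof}

\begin{proposition}\label{prop:pos}
Let $S$ be a finitely generated subsemigroup of $G$ in which every element is elliptic or has positive height. Then $S$ is automatic.
\end{proposition}

\begin{proof}
Let $M=S\cup\{1\}$. Fix a finite generating set, and let $X$ be the set of generators of positive height. The others generate the submonoid $M_0$ of elements of height $0$. This consists of elliptic elements, so after conjugating we may assume that $M_0\subseteq\gen{x}$.

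Choose $z\in M_0$, non-trivial unless $M_0=\{1\}$. After replacing $z$ by a power, $aza^{-1}$ is a positive power of $z$ for every $a\in X$. The monoid $Z=M_0\cap\gen{z}$ is either $\gen{z}$ or $\{z^k:k\geq0\}$, and in both cases $aZ\subseteq Za$. Moreover $M_0=ZF$ for some finite $F\subseteq M_0$. If $M_0$ is a group, take coset representatives. Otherwise the non-zero exponents of $x$ occurring in $M_0$ all have the same sign, and we take the one nearest to zero in each coset of $\gen{z}$ that meets $M_0$.

Let $B=XF$, and let $\elt{B^*}$ be the monoid it generates. For $a\in X$ we have $aM_0=aZF\subseteq ZB$. So $M_0\elt{B^*}$ is closed under left multiplication by the generators, and therefore $M=FZ\elt{B^*}$. Let $A$ have a letter for each element of $F$, of $B$ and of $\{z,z^{-1}\}\cap Z$, and a letter $\one$ for the identity. Let $Y$ be $\{\varepsilon\}$, $z^*$ or $z^*\cup(z^{-1})^*$, whichever maps bijectively to $Z$. The regular language
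\[
L=FY\,\{b\one^{h(b)-1}:b\in B\}^*
\]
then maps onto $M$. Let $\beta$ be the greatest height of a letter of $A$.

Suppose $(u,v)\in L_a$, and let $u_0$ and $v_0$ be the initial factors of $u$ and $v$ that come from $FY$. Lemma~\ref{lem:thin}, with $E=\elt A$ and $i=j=0$, shows that $\elt{u_0}^{\,-1}\elt{v_0}$ lies in a fixed finite set. So the exponents of $z$ in $u_0$ and $v_0$ differ by at most a constant $C$. It follows that $|u_0|$ and $|v_0|$ differ by at most $C$, and that $\elt{u(t)}^{\,-1}\elt{v(t)}$ is a bounded power of $x$ for $t\leq\min\{|u_0|,|v_0|\}$.

Let $t\geq\max\{|u_0|,|v_0|\}$. Because of the padding, the height of $\elt{u(t)}$ is within $\beta$ of $\min\{t-|u_0|,h(\elt u)\}$, and similarly for $v$. As $|h(\elt u)-h(\elt v)|\leq\beta$, the heights of $\elt{u(t)}$ and $\elt{v(t)}$ differ by at most $C+3\beta$. Lemma~\ref{lem:thin} with $H=C+3\beta$ places $\elt{u(t)}^{\,-1}\elt{v(t)}$ in a fixed finite set. Every remaining value of $t$ is within $C$ of one already treated. By Lemma~\ref{lem:ft}, $(A,L)$ is an automatic structure for $M$.
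\end{proof}

\begin{proposition}\label{prop:nozero}
Let $S$ be a finitely generated subsemigroup of $G$ with no non-trivial element of height $0$. Then $S$ is automatic.
\end{proposition}

\begin{proof}
If no element of $S$ has negative height, apply Proposition~\ref{prop:pos}. If heights of both signs occur, then $h(S)$ is a subgroup of $\Z$. Given $s,s'\in S$ of equal height, choose $s^*\in S$ of the opposite height; then $ss^*=1=s's^*$. So $h$ is injective on $S$, and $S\cong\Z$.

In the remaining case $S\cup\{1\}$ is generated as a monoid by a finite set $B$ of elements of negative height. Take $L=\one\{b\one^{|h(b)|-1}:b\in B\}^*$. Deleting the letters $\one$ from $ua$ and $v$, where $(u,v)\in L_a$, gives a relation $b_1\cdots b_r=b'_1\cdots b'_{r'}$. Each $\elt{u(t)}^{\,-1}\elt{v(t)}$ has bounded height and has the form
\[
(b_1\cdots b_i)^{-1}(b'_1\cdots b'_j)=(b_r^{-1}\cdots b_{i+1}^{-1})^{-1}(b_{r'}'^{\,-1}\cdots b_{j+1}'^{\,-1}).
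\]
By Lemma~\ref{lem:thin}, applied to $B^{-1}$ and the inverted relation, there are only finitely many such elements. Lemma~\ref{lem:ft} completes the proof.
\end{proof}

\section{Non-automatic subsemigroups when $m>n$}

\begin{proposition}\label{prop:neg}
Let $S$ be a finitely generated subsemigroup of $G$ containing a non-trivial elliptic element $z$ and an element $s$ of negative height. Then $S$ is not automatic.
\end{proposition}

\begin{proof}
Conjugate so that $z=x^d$. If $S$ has elements of positive height, fix one and call it $c$. Suppose that $M=S\cup\{1\}$ is automatic, and take a structure $(A,L)$ with uniqueness in which $z$, $s$ and (if it exists) $c$ are letters. Let $\nu(g)\in L$ be the representative of $g$. By Lemma~\ref{lem:ft} there is a constant $C$ with
\begin{equation}\label{eq:lip}
\bigl||\nu(ga)|-|\nu(g)|\bigr|\leq C\qquad(g\in M,\ a\in A).
\end{equation}

\emph{Case 1: no element of $S$ has positive height.} Every letter of $\nu(z^k)$ then has height $0$. Since $\tau$ is additive on such elements and $\tau(z^k)=dk$, there is $\delta>0$ with $|\nu(z^k)|\geq\delta k$ for all $k\geq1$. Fix $r$ with $C\lambda^r<\delta$. By \eqref{eq:comm} there are arbitrarily large $k$ with $z^ks^r=s^rz^{k'}$ and $0<k'\leq\lambda^rk$. Now \eqref{eq:lip} gives
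\[
\delta k\leq|\nu(z^k)|\leq|\nu(s^rz^{k'})|+Cr\leq|\nu(1)|+2Cr+C\lambda^rk,
\]
which is false for large $k$.

\emph{Case 2: $c$ exists.} We define a quantity that is at most quadratic in the length of a relation of $M$, and then exhibit relations for which it is exponential.

Heights tend to $-\infty$ along the ray from $o$ to $s^{+\infty}$, so $z$ does not fix this end. Hence $z^\eta s^{+\infty}\neq c^{-\infty}$ for some $\eta\in\{0,1\}$. The subtree
\[
X=\bigcup_{i\geq0}z^\eta[s^io,s^{i+1}o]
\]
lies within bounded distance of a ray to $z^\eta s^{+\infty}$. We can therefore choose an edge $\mathbf e$ on the axis of $c$ that is not in $X$ and that lies on $[c^{-j}o,c^{-j+1}o]$ for some $j\geq1$. Being on the axis, it lies on no other segment $[c^io,c^{i+1}o]$. Choose $N\geq1$ so that $z^N$ fixes $\mathbf e$. The edge $\mathbf e$ and the integers $j$ and $N$ are now fixed.

In the Cayley graph of $G$ with respect to $\{x,y\}$, give the edge from $g$ to $gy$ the weight $\tau(g)$ if it projects to $\mathbf e$, and give all other edges weight $0$. For a path $\pi$, let $I(\pi)$ be the sum of its weights, counted negatively on edges traversed backwards. The edges over $\mathbf e$ all start at the same height $h_0$, so $I$ is $0$ or $\pm n\lambda^{h_0}$ on every loop labelled by the defining relator. Consequently $I$ is bounded on loops of any given length, wherever they are based.

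Fix a reduced word in $x^{\pm1},y^{\pm1}$ for each letter of $A$, so that words over $A$ label paths in the Cayley graph. Suppose paths $\pi$ and $\pi'$ have the same endpoints and are labelled by words over $A$ of length $O(k)$. Then
\begin{equation}\label{eq:quad}
|I(\pi)-I(\pi')|=O(k^2).
\end{equation}
To see this, draw from the common initial vertex the path labelled $\nu(\elt w)$ for each prefix $w$ of either word. There are $O(k)$ such paths, and they have length $O(k)$ by \eqref{eq:lip}. By Lemma~\ref{lem:ft}, consecutive ones can be joined after each letter by a path of bounded length. This cuts the loop formed by $\pi$ and $\pi'$ into $O(k^2)$ loops of bounded length.

For large $k$, let $l$ be the greatest integer with $l\leq\lambda^{-k}$ and $l\equiv\eta\pmod N$. Fix positive integers $\alpha,\alpha'$ with $cz^{\alpha}=z^{\alpha'}c$; then $\alpha'\leq\lambda\alpha$. Starting from $l_0=l$, define
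\[
l_i=\alpha q_i+r_i\quad(0\leq r_i<\alpha),\qquad l_{i+1}=\alpha'q_i.
\]
Then $cz^{l_i}=z^{l_{i+1}}cz^{r_i}$ and $l_k\leq\lambda^kl\leq1$. So the word
\[
U=z^{l_k}\,cz^{r_{k-1}}\cdots cz^{r_1}\,cz^{r_0}
\]
has length $O(k)$ and represents $c^kz^l$. Symmetrically, moving powers of $z$ to the right through $s$ gives a word $V=z^{r'_0}s\cdots z^{r'_{k-1}}s\,z^{l'_k}$ of length $O(k)$ that represents $z^ls^k$.

Let $\pi$ and $\pi'$ be the paths from $c^{-k}$ labelled $Us^k$ and $c^kV$. Both end at $z^ls^k$. In each of them the $i$-th letter $s$ projects to the geodesic $z^l[s^{i-1}o,s^io]$. This lies in $z^{l-\eta}X$ and so avoids $\mathbf e$. The $i$-th letter $c$ from the right is read from the vertex $c^{-i}z^{l_i}$ in $\pi$ and from $c^{-i}$ in $\pi'$, and in both it projects to $[c^{-i}o,c^{-i+1}o]$. Each path therefore passes over $\mathbf e$ exactly once, and they do so at the same position in the reduced word for $c$. Thus, for some $w\in G$,
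\[
|I(\pi)-I(\pi')|=|\tau(c^{-j}z^{l_j}w)-\tau(c^{-j}w)|=\lambda^{-jh(c)}|d|\,l_j.
\]
But $l_0>\lambda^{-k}-N$ and $l_{i+1}\geq(\alpha'/\alpha)l_i-\alpha'$. As $j$ is fixed, $l_j$ grows exponentially with $k$. This contradicts \eqref{eq:quad}.
\end{proof}

Propositions~\ref{prop:pos}, \ref{prop:nozero} and~\ref{prop:neg}, applied to $S$ and to $S^{-1}$, give the classification.

\begin{theorem}\label{thm:class}
Let $m>n$, and let $S$ be a finitely generated subsemigroup of $\BSG(m,n)$ with no hyperbolic element of height $0$.
\begin{enumerate}
\item If $S$ has no non-trivial elliptic element, then it is both right- and left-automatic.
\item If $S$ has a non-trivial elliptic element, then it is right-automatic if and only if it has no element of negative height, and left-automatic if and only if it has no element of positive height.
\end{enumerate}
\end{theorem}

In $\BSG(m,1)$ the kernel of $h$ is $\bigcup_ky^k\gen{x}y^{-k}$, so the theorem covers every finitely generated subsemigroup. In $\BSS(m,n)$ the elements of height $0$ are the positive powers of $x$. We therefore recover Cain's theorem and can say exactly when the opposite-handed structure also exists.

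\begin{corollary}\label{cor:semigroup}
Let $m>n$. A finitely generated subsemigroup of $\BSS(m,n)$ is always right-automatic. It is left-automatic if and only if either all or none of its elements are powers of $x$. The same holds in $\BSS(n,m)$ with left and right exchanged.
\end{corollary}

\section{Locally automatic subsemigroups when $m>n$}\label{sec:local}

It remains to see the effect of a hyperbolic element of height $0$.

\begin{proposition}\label{prop:flat}
Let $z\in G$ be non-trivial and elliptic, let $b_0$ be hyperbolic of height $0$, and let $c_0$ have positive height. The semigroup generated by $z,b_0,c_0$ has a three-generator subsemigroup that is not automatic.
\end{proposition}

\begin{proof}
Conjugate so that $z\in\gen{x}$, and use \eqref{eq:comm} to replace $z$ by a power commuting with $b_0$. Then $z$ fixes the axis of $b_0$ pointwise. The behaviour of heights along the two axes shows that the four ends $b_0^{\pm\infty},c_0^{\pm\infty}$ are distinct. There is consequently a constant $C\geq1$ such that, for all $r\geq0$:
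\begin{enumerate}
\item[(i)] $[o,g^{-r}o]\cap[o,g'^{\,r}o]$ has length at most $C$ for all $g,g'\in\{b_0,c_0\}$;
\item[(ii)] all heights on $[o,b_0^ro]$ lie in $[-C,C]$;
\item[(iii)] the endpoints of a subpath of $[o,c_0^ro]$ of length $l$ differ in height by at least $l/C-C$.
\end{enumerate}
[For (ii) and (iii), note that $[o,g^ro]$ stays within bounded distance of the vertices $g^io$.] Fix an integer $K>3C^2+2C$, and let $S$ be generated by
\[
b=b_0^K,\qquad b'=bz,\qquad c=c_0^K.
\]
For $k\geq1$, the pairs $(\alpha,\beta)\in\Z^2$ with $z^\alpha c^k=c^kz^\beta$ form an infinite cyclic group. Let $(e,f)$ be its generator with positive entries. By \eqref{eq:comm}, $f\geq\lambda^{-k}$. Consider the words
\[
W_1=b'^{\,e}c^kb^{f-1},\qquad W_2=b^ec^kb'^{\,f-1}.
\]
They represent $b^ec^kb^{f-1}z^\gamma$ with $\gamma=f$ and $\gamma=f-1$ respectively, so $\elt{W_1b}=\elt{W_2b'}$. We claim that no other word over $\{b,b',c\}$ represents $\elt{W_1}$ or $\elt{W_2}$.

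Let $W$ represent one of them. By its height, $W$ has exactly $k$ letters $c$. The prefixes of $W$ mark out a sequence of geodesic segments in $T$ from $o$ to $v=b^ec^kb^{f-1}o$, each of length at least $K>2C$. Since $b'^{\,\pm1}o=b^{\pm1}o$, consecutive segments overlap in length at most $C$, by (i). Hence $[o,v]$ contains each segment, apart from a length of at most $C$ at either end.

Suppose a letter $b$ or $b'$ is preceded in $W$ by exactly $i$ letters $c$, where $0<i<k$. By (ii), $[o,v]$ has a subpath of length at least $K-2C$ on which all heights are within $C$ of $ih(c)$. Now
\[
[o,v]\subseteq[o,b^eo]\cup b^e[o,c^ko]\cup b^ec^k[o,b^{f-1}o].
\]
By (ii) and the inequality $h(c)>2C$, the subpath avoids the first and third of these geodesics, and so lies in the second. Then (iii) gives $(K-2C)/C-C\leq2C$, contrary to the choice of $K$.

So the letters $c$ in $W$ are consecutive. Let there be $i$ letters before them, $\alpha$ of which are $b'$, and $j$ letters after them, $\beta$ of which are $b'$. Then
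\[
b^{i-e}z^\alpha=c^k\,b^{f-1-j}z^{\gamma-\beta}\,c^{-k}.
\]
If this element were hyperbolic, $c^k$ would preserve the axis of $b$. That is impossible, since heights on the axis are bounded. Thus $i=e$, $j=f-1$, and $(\alpha,\gamma-\beta)$ is a multiple of $(e,f)$. As $0\leq\beta\leq f-1$, this forces $(\alpha,\beta)=(e,0)$ when $\gamma=f$, and $(\alpha,\beta)=(0,f-1)$ when $\gamma=f-1$. The claim follows.

Suppose $S\cup\{1\}$ has an automatic structure over $\{b,b',c,\one\}$, where $\one$ represents the identity. The representatives of $\elt{W_1}$ and $\elt{W_2}$ are $W_1$ and $W_2$ with letters $\one$ inserted. Compare both with a representative of $\elt{W_1b}=\elt{W_2b'}$. Lemma~\ref{lem:ft} gives a finite set $D'$, independent of $k$, and a prefix $w$ of $W_2$ with
\[
(b'^{\,e}c^k)^{-1}\elt w=z^{-f}c^{-k}b^{-e}\,\elt w\in D'.
\]
For large $k$, heights show that $w$ extends $b^e$, so this element is $z^{-f}c^{-i}$ or $z^{-f}b'^{\,i}$ for some $i\geq0$. It moves $o$ a bounded distance, so $i$ is bounded. Hence $z^{-f}$ takes only finitely many values as $k$ varies, which contradicts $f\geq\lambda^{-k}$.
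\end{proof}

\begin{theorem}\label{thm:local}
Let $m>n$, and let $P$ be a subsemigroup of $\BSG(m,n)$ that contains a non-trivial elliptic element and an element of non-zero height; for example, any subsemigroup containing $\BSS(m,n)$. Then $P$ is locally automatic if and only if every hyperbolic element of $P$ has positive height.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:pos}. If $P$ is locally automatic, then by Proposition~\ref{prop:neg} it has no element of negative height. It therefore has one of positive height, and Proposition~\ref{prop:flat} excludes hyperbolic elements of height $0$.
\end{proof}

\section{Locally automatic subsemigroups when $m=n$}

In $G=\BSG(m,m)$ the element $z=x^m$ is central. The quotient $V=G/\gen{z}\cong(\Z/m\Z)*\Z$ is virtually free and acts on $T$ with finite vertex stabilizers. We need two known results. First, finitely generated subsemigroups of virtually free groups are automatic \cite[Theorem~4]{CRR}. Second, if $\Sigma$ is a five-letter alphabet, then a certain finite subset of $\Sigma^+\times\{0,1,2,3\}$ generates a non-automatic subsemigroup of $\Sigma^+\times\Z$ \cite[Example~6.2 and Proposition~6.3]{Cai13}. This example turns out to be the only obstruction.

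\begin{theorem}\label{thm:equal}
Let $P$ be a subsemigroup of $\BSG(m,m)$ such that $\gen{P}$ is not virtually abelian. Then $P$ is locally automatic if and only if no two distinct elements of $P$ differ by a power of $x^m$.
\end{theorem}

\begin{proof}
If the condition holds, then $P$ embeds in $V$ and is locally automatic. Otherwise, for some $j\neq0$, the set $Q=\{g\in P:gz^j\in P\}$ is non-empty. It is an ideal of $P$, so $\gen{Q}=\gen{P}$. If all elements of $Q$ were elliptic, $\gen{Q}$ would be locally cyclic. So $Q$ has a hyperbolic element $b$. The stabilizer of its axis has virtually cyclic image in $V$ and is thus virtually abelian, so some $c\in Q$ does not preserve the axis. Because $V$ acts properly, two axes that share a ray coincide. Hence $cb^{+\infty}\neq b^{\pm\infty}$.

Cut the axis at an edge, and let $X$ be the half-tree containing $b^{+\infty}$. If the edge is far enough along, $cX$ is disjoint from $X$ and from the axis. For large $K$ the elements $b^K$ and $cb^K$ of $Q$ then map $X\cup cX$ into $X$ and $cX$ respectively, so their images in $V$ freely generate a free semigroup. Identify $\Sigma$ with five distinct products of three of these two elements. The map $(w,k)\mapsto wz^{jk}$ embeds $\Sigma^+\times\Z$ in $G$. Each $w$ has at least three factors from $Q$, so $wz^{jk}\in P$ for $0\leq k\leq3$. Thus $P$ contains a copy of Cain's non-automatic semigroup.
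\end{proof}

\section{Appendix: Malcev presentations}\label{sec:malcev}

Let $S$ be a group-embeddable semigroup generated by a finite set $A$. Its \emph{universal group} $U(S)$ is the group with generators $A$ and with all relations that hold in $S$ as defining relations. A \emph{Malcev presentation} of $S$ is given by a set of such relations that suffices to define $U(S)$. So $S$ has a finite Malcev presentation if and only if $U(S)$ is finitely presented, and this is the case whenever $S$ is automatic \cite[Theorem~2]{CRR}. A semigroup is \emph{Malcev coherent} if each of its finitely generated subsemigroups has a finite Malcev presentation.

The Baumslag--Solitar groups are coherent, meaning that their finitely generated subgroups are finitely presented \cite{Kro}. This does not settle Malcev coherence, which fails for some polycyclic groups \cite{Cai09}. We begin with the positive cases.

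\begin{proposition}\label{prop:coherent}
The groups $\BSG(m,m)$ and $\BSG(m,1)$ are Malcev coherent.
\end{proposition}

\begin{proof}
The direct product of a virtually free group and an abelian group is Malcev coherent \cite[Theorem~2]{Cai09}. For $\BSG(m,m)$ one need only observe that the quotient map to $V$, together with the exponent sum in $x$, embeds it in $V\times\Z$.

Let $m\geq2$, and let $S\subseteq\BSG(m,1)$ be finitely generated. If heights of both signs do not occur in $S$, then $S$ or $S^{-1}$ is automatic by Theorem~\ref{thm:class}, and $U(S)\cong U(S^{-1})$ is finitely presented. Otherwise $h(S)$ is a group, and for each $s\in S$ we choose $s^*\in S$ of the opposite height. The elements of height $0$ in $S$ form a commutative semigroup $S_0$. Thus $K=S_0S_0^{-1}$ is a subgroup of $U(S)$ containing $S_0$, and the natural map $U(S)\to\gen{S}$ is injective on $K$. For $r\in S_0$ and $s\in S$ the identities
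\[
srs^{-1}=(srs^*)(ss^*)^{-1},\qquad s^{-1}rs=(s^*s)^{-1}(s^*rs)
\]
show that $K$ is normal. Since $s^{-1}K=s^*K$, we have $U(S)=SK$. An element $sk$ with trivial image has $h(s)=0$, so it lies in $K$ and is trivial. Hence $U(S)\cong\gen{S}$, which is finitely presented by coherence.
\end{proof}

Now let $m>n\geq2$. We construct a semigroup in which the difference between the two sides of a relation behaves as a pushdown stack. The overlapping generators are modelled on \cite[Example~6.2]{Cai13}, and the stack is encoded by a variant of the rational base numeration of Akiyama, Frougny and Sakarovitch \cite{AFS}.

Write $m/n=m_0/n_0$ in lowest terms, let $\ell=\lcm(m,n)$, and put
\[
z=x^\ell,\qquad p=xy,\qquad q=xy^{-1}.
\]
In a positive word over $\{p,q,z\}$, consecutive letters $y^{\pm1}$ are separated by $x^j$ with $j\equiv1\pmod\ell$. Since $m,n\geq2$, every such word is reduced. Its \emph{shape} is the word obtained by deleting all letters $z$; this records the upward and downward steps of the geodesic it traces in $T$. Therefore:
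\begin{itemize}
\item[($*$)] Two words over $\{p,q,z\}$ representing the same element have the same shape, and any prefixes of them with equal shapes represent elements of the same coset $g\gen{x}$.
\end{itemize}
The element $p^{-1}x^jp$ lies in $\gen{x}$ exactly when $n\mid j$, and is then $x^{jm/n}$. Likewise $q^{-1}x^jq$ lies in $\gen{x}$ exactly when $m\mid j$, and is then $x^{jn/m}$. Put
\[
\mu=pq,\qquad\kappa_i=\mu^{i+1}qp\quad(0\leq i\leq n_0).
\]
These elements commute with $z$. Conversely, if $\kappa_i^{-1}x^j\kappa_i\in\gen{x}$, then $x^j$ fixes the whole geodesic $[o,\kappa_io]$, which requires $n\mid j$ and $m\mid j$, that is, $\ell\mid j$.

Let $J=\{a_0,\ldots,a_{n_0},b_0,\ldots,b_{n_0}\}$. To each $c\in J$ associate two words $\phi(c),\phi'(c)$ and a bijection $f_c$ of $\mathbb{Q}$:
\begin{align*}
\phi(a_i)&=p\kappa_i, & \phi'(a_i)&=z^ipz^i\kappa_i, & f_{a_i}(k)&=(k+i)\,m_0/n_0+i,\\
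\phi(b_i)&=z^iqz^i\kappa_i, & \phi'(b_i)&=q\kappa_i, & f_{b_i}(k)&=(k-i)\,n_0/m_0-i.
\end{align*}
The maps $f_{a_i}$ and $f_{b_i}$ are mutually inverse. For $k\in\Z$ and $c\in\{a_i,b_i\}$, the number $\ell f_c(k)$ is an integer and $\phi(c)^{-1}z^k\phi'(c)=\kappa_i^{-1}x^{\ell f_c(k)}\kappa_i$. Hence
\begin{equation}\label{eq:step}
\phi(c)^{-1}z^k\phi'(c)\in\gen{x}\iff f_c(k)\in\Z,
\end{equation}
and in that case the element on the left is $z^{f_c(k)}$.

\begin{example}\label{ex:stack}
Write $a=a_{n_0}$ and $b=b_{n_0}$, and let $J'=\{c':c\in J\}$ be a copy of $J$. Let $S$ be the subsemigroup of $\BSG(m,n)$ generated by the elements
\begin{align*}
\elt c&=\phi(c)\mu\quad(c\neq b), & \elt b&=\phi(b),\\
\elt{c'}&=\mu\phi'(c)\quad(c\neq a), & \elt{a'}&=\phi'(a).
\end{align*}
\end{example}

To describe the relations of $S$, let $k_0=f_a(0)=m_0+n_0$. Given $k_j$, let $i_j$ be the unique element of $\{0,\ldots,n_0-1\}$ with $n_0\mid k_j+i_j$, and let $k_{j+1}=f_{a_{i_j}}(k_j)$. This is a strictly increasing sequence of positive integers. Let $\Delta$ be the labelled directed graph
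\[
0\ \underset{b}{\overset{a}{\rightleftarrows}}\ k_0\ \underset{b_{i_0}}{\overset{a_{i_0}}{\rightleftarrows}}\ k_1\ \underset{b_{i_1}}{\overset{a_{i_1}}{\rightleftarrows}}\ k_2\ \rightleftarrows\ \cdots.
\]
Modulo $m_0$ we have $k_0\equiv n_0$ and $k_{j+1}\equiv i_j$, and the residues $0,\ldots,n_0$ are distinct. For $k\in\Z$, the number $f_{a_i}(k)$ is an integer exactly when $n_0\mid k+i$, and $f_{b_i}(k)$ exactly when $m_0\mid k-i$. It follows that:
\begin{itemize}
\item[($**$)] For $c\neq a$, the number $f_c(k_j)$ is an integer if and only if an edge of $\Delta$ labelled $c$ leaves $k_j$. That edge then ends at $f_c(k_j)$.
\end{itemize}
Let $J_0=J\setminus\{a,b\}$, and let $\Lambda$ be the set of words in $aJ_0^*b$ that label closed paths at $0$ in $\Delta$. For $w\in J^*$, write $w'$ for its copy over $J'$.

\begin{lemma}\label{lem:pres}
The semigroup $S$ has the presentation $\mathrm{Sg}\gen{J\cup J'\mid w=w'\ (w\in\Lambda)}$.
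\end{lemma}

\begin{proof}
For $w=c_1\cdots c_r\in aJ_0^*b$ we have
\[
\elt w=\phi(c_1)\mu\phi(c_2)\mu\cdots\mu\phi(c_r),\qquad
\elt{w'}=\phi'(c_1)\mu\phi'(c_2)\mu\cdots\mu\phi'(c_r).
\]
Let $d_t=(\phi(c_1)\mu\cdots\mu\phi(c_t))^{-1}(\phi'(c_1)\mu\cdots\mu\phi'(c_t))$, so that $d_1=z^{k_0}$. Since $\mu$ commutes with $z$, induction using \eqref{eq:step} and ($**$) shows that $d_1,\ldots,d_t$ all lie in $\gen{x}$ if and only if $c_1\cdots c_t$ labels a path from $0$ in $\Delta$. In that case $d_t=z^k$, where $k$ is the end of the path. In particular $\elt w=\elt{w'}$ for $w\in\Lambda$.

Conversely, suppose that two distinct words over $J\cup J'$ represent the same element. We show by induction on their total length that they are related by the given relations. Cancel their longest common prefix. Their shapes agree by ($*$), so both remain non-empty, and they begin with different letters.

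Let $\sigma_c$ be the common shape of $\phi(c)$ and $\phi'(c)$. None of the words $\mu$, $p\kappa_i$, $q\kappa_i$ is a prefix of another, so $\mu$ and the $\sigma_c$ freely generate a free monoid and may be treated as letters. The generators have shapes
\[
c\mapsto\sigma_c\mu\ \ (c\neq b),\qquad b\mapsto\sigma_b,\qquad c'\mapsto\mu\sigma_c\ \ (c\neq a),\qquad a'\mapsto\sigma_a.
\]
The only two of these shapes of which one is a prefix of the other are those of $a$ and $a'$. So, say, the first word begins with $a$ and the second with $a'$, and the shape of the first is ahead by $\mu$. The second word must then continue with some $c'$, where $c\neq a$, which forces the first to continue with $c$. If $c\neq b$, the first is again ahead by $\mu$ and the argument repeats. Thus the two words begin with $w$ and $w'$ for some $w\in aJ_0^*b$.

By ($*$), all the corresponding elements $d_t$ lie in $\gen{x}$. So $w$ labels a path from $0$, and this path is closed because its last label is $b$. Hence $w\in\Lambda$. Cancel $\elt w=\elt{w'}$ and apply the inductive hypothesis.
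\end{proof}

\begin{proposition}\label{prop:incoherent}
The semigroup of Example~\ref{ex:stack} has no finite Malcev presentation.
\end{proposition}

\begin{proof}
Suppose $U(S)$ is finitely presented. By Lemma~\ref{lem:pres} it is then defined by the relations $w=w'$ with $w$ in some finite set $\Lambda_0\subseteq\Lambda$. So it is the double $F*_HF$ of the free group $F$ on $J$ along $H=\gen{\Lambda_0}$. In this amalgamated product, $w=w'$ holds only when $w\in H$. Therefore $\Lambda\subseteq H$.

Let $\Delta_0$ be the finite subgraph of $\Delta$ traced by the words of $\Lambda_0$. At each vertex of $\Delta$, each label occurs on at most one incoming edge and at most one outgoing edge. Free reduction of a label thus corresponds to removal of backtracking from a path, and every freely reduced word in $H$ labels a closed path at $0$ in $\Delta_0$. However, the word
\[
a\,a_{i_0}\cdots a_{i_{j-1}}\,b_{i_{j-1}}\cdots b_{i_0}\,b\in\Lambda
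\]
is positive, hence freely reduced, and the only path from $0$ that it labels visits $k_j$. For large $j$ this vertex is not in $\Delta_0$, a contradiction.
\end{proof}

Propositions~\ref{prop:coherent} and~\ref{prop:incoherent} together prove the following.

\begin{theorem}\label{thm:malcev}
The group $\BSG(m,n)$ is Malcev coherent if and only if $m=n$ or $\min\{m,n\}=1$.
\end{theorem}

By Meskin's theorem \cite{Mes}, these are exactly the cases in which the group is residually finite. In particular $\BSS(m,m)$ is Malcev coherent, while the one-relator group $\BSG(3,2)$ is not. This answers Open Problems 7.5, 7.6 and 7.7 of \cite{Cai13}. The same example answers Open Problem~7.8.

\begin{corollary}
For $m>n\geq2$, the one-relation semigroup $\mathrm{Sg}\gen{u,v\mid(uv)^m=(vu)^n}$ is cancellative and is not Malcev coherent.
\end{corollary}

\begin{proof}
The two sides of the relation begin with different letters and end with different letters. By Adyan's theorem \cite{Ady}, the semigroup therefore embeds in the group with the same presentation. The substitution $u=y$, $v=xy^{-1}$ identifies that group with $\BSG(m,n)$. The image of the semigroup contains $q=v$, $p=vu^2$ and $z=(vu)^\ell$, and so contains the semigroup of Example~\ref{ex:stack}.
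\end{proof}

\end{document}
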